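\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BF}{\mathbb F}
\newcommand{\CO}{\mathcal O}
\newcommand{\CJ}{\mathcal J}

\begin{document}

\title{On the Contact of a Curve with a General Plane Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Statement of Results}

This paper concerns a problem that goes back to Geng Xu \cite{X}.

\begin{question}
Fix a general curve $D\subset\PP^2$ of degree $d$. How few distinct points
can an irreducible curve $C\ne D$ of degree $m$ have in common with $D$?
\end{question}

Call this number $i(d,m)$ and put $r_m=\dim|\CO_{\PP^2}(m)|=m(m+3)/2$. In
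connection with Kobayashi's conjecture on $\PP^2\setminus D$, Xu showed that
$i(d,m)\ge d-2$ for $d\ge3$. Xi Chen observed that equality holds when
$m\ge d\ge 3$, and obtained the following bound for smaller $m$
\cite[Theorem 1.2]{C1}.

\begin{thm}[Chen]\label{tchen}
If $d>m$, then $i(d,m)\ge\min(dm-r_m,\ 2dm-2m^2-2)$.
\end{thm}

Chen estimates the dimension of the variety of pairs $(C,D)$ meeting in a
given number of points. He bounds a tangent space on a blowup of the plane,
compares cohomology groups on the proper transforms of $C$ and $D$ by
Riemann--Roch, and then applies Clifford's theorem and Zariski's theorem on
families of singular curves. The second term of the minimum comes from
Clifford's theorem. He conjectured that $dm-r_m$ is the true value
\cite[Conjecture 1.1]{C1}; see also \cite{CFZ}. We know of no other proof of
Theorem \ref{tchen} and of no proof of the conjecture. The later
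inequalities of \cite{C2,PR,CFZ} are of a different kind, as they involve
the genus of $C$ and count its branches along $D$.

We give a short proof of Theorem \ref{tchen} in which the second term never
appears.

\begin{thm}\label{t1}
Let $d>m\ge 1$ and let $D$ be a general plane curve of degree $d$. Every
reduced curve $C$ of degree $m$ satisfies
\[
\#(C\cap D)\ge dm-r_m .
\]
\end{thm}

Pl\"ucker's formula shows that this bound is attained, which settles Chen's
conjecture.

\begin{cor}\label{c1}
If $d>m$ and $d\ge3$, then $i(d,m)=dm-m(m+3)/2$.
\end{cor}

The idea is to attach at least $\mu-1$ linear conditions, satisfied by $C$,
to each point where $C$ and $D$ meet with multiplicity $\mu$, and to show
that together these conditions are independent on curves of degree $m$.
There can then be at most $r_m$ of them. Besides the chain rule and a count
of monomials, we use only the classical adjoint conditions of the single
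curve $C$.

Our starting point, formula \eqref{chain}, refines Xu's first order relation
\cite[Lemma 1]{X}, which is essentially its restriction to $D$. The
principle behind both, that differentiation along a family lowers orders of
vanishing by at most one, is familiar from \cite{EL1}. Using derivations of
$\BC$ in place of families is a standard device, and the relation between
adjoints and Newton polygons is classical \cite{MT}. What we add is the
ideal of Lemma \ref{local} and the independence argument that follows it.

The same formula leads to a direct proof of Chen's result on rational ruled
surfaces \cite[Theorem 1.3]{C1}, which he obtained by an induction using
limit linear series. Let $F$ be a fiber of $\BF_n\to\PP^1$ and let $C_0$ be
a section with $C_0^2=-n$.

\begin{thm}[Chen]\label{t2}
Let $L=\CO(aC_0+bF)$ be ample on $\BF_n$, with $a,b\ge2$, and let $D\in|L|$
be very general. The minimum of $\#(D\cap E)$ over all curves $E$ meeting
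$D$ properly is $\min(a-1,\,b-an,\,b-n-1)$. It is attained by a member of
$|C_0|$ or $|F|$.
\end{thm}

Section 2 contains the proofs of Theorem \ref{t1} and Corollary \ref{c1},
and Section 3 that of Theorem \ref{t2}. The ground field is $\BC$.
``General'' means outside a proper closed subset, and ``very general''
means outside countably many such subsets.

\section{Proof of Theorem \ref{t1}}

By Chevalley's theorem, the curves $D$ for which the inequality fails for
some $C$ form a constructible subset of $|\CO(d)|$. So it is enough to treat
a Zariski dense set of curves, and we assume that the coefficients of the
equation of $D$ are algebraically independent over $\BQ$. In particular $D$
is smooth. Given $C$, we make a linear change of coordinates over $\BQ$ so
that $C\cap D$ lies in the affine plane. Let $f,g\in\BC[x,y]$ be the
equations of $D$ and $C$.

Let derivations $\partial$ of the field $\BC$ act on $\BC[x,y]$ through the
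coefficients. Then $\deg\partial g\le m$. On the other hand,
\begin{equation}\label{all}
\text{every polynomial of degree $\le d$ equals $\partial f$ for some
$\partial$,}
\end{equation}
because a derivation can be prescribed arbitrarily on a transcendence basis
of $\BC$ over $\BQ$.

For $p\in C\cap D$, choose a line $t=0$ through $p$ which is transverse to
$D$ at $p$ and is not a component of $C$, and put $z=f$. The completed local
ring of the plane at $p$ is $R_p=\BC[[t,z]]$. Write $g=\sum c_{ij}t^iz^j$,
and let $g_t,g_z$ be the partial derivatives in these coordinates. By the
Leibniz rule, $\partial$ maps $\mathfrak m_p^{k+1}$ into $\mathfrak m_p^k$,
so it extends continuously to $R_p$. Differentiating term by term gives
\begin{equation}\label{chain}
\partial g-g_z\,\partial f=\sum(\partial c_{ij})\,t^iz^j+g_t\,\partial t .
\end{equation}

Given a rational number $\alpha>0$, assign to $t^iz^j$ the weight
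$i+\alpha j$. Let $w(h)$ be the least weight of a monomial occurring in
$h\in R_p$, with $w(0)=\infty$. We recall two standard properties of the
adjoint ideal $\CJ\subset\CO_{\PP^2}$ of the reduced curve $C$.

\begin{lem}\label{adj}
\textup{(1)} The finite scheme defined by $\CJ$ imposes independent
conditions on curves of degree $m$.

\textup{(2)} For every $\alpha$ and every $h\in\CJ_p$, we have
$w(h)>w(g)-1-\alpha$.
\end{lem}

\begin{proof}
Let $\pi$ be an embedded resolution of $C$, with smooth proper transform
$\widetilde C$. By definition, $h\in\CJ_p$ if $\pi^*(h\,dt\wedge dz/g)$ has
no pole along any exceptional curve over $p$. The ideal does not depend on
$\pi$, and there is an exact sequence \cite[Proposition 3.1]{EL2}
\[
0\to\CO_{\PP^2}\to\CJ(m)\to\pi_*\omega_{\widetilde C}\otimes\CO(3)\to0 .
\]
The outer terms have no $H^1$. So $H^1(\CJ(m))=0$, which is (1).

Write $\alpha=s/r$ in lowest terms. Then $rw$ is the order of vanishing
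along the exceptional curve of the blowup of $p$ with weights $(r,s)$, and
$dt\wedge dz$ vanishes there to order $r+s-1$. Choosing a resolution on
which this curve appears, we get $rw(h)+r+s-1\ge rw(g)$, which gives (2).
\end{proof}

\begin{lem}\label{local}
Let $\mu$ be the intersection multiplicity of $C$ and $D$ at $p$. There is
an ideal $I_p\subset R_p$ of finite colength such that
\begin{enumerate}
\item $I_p$ contains $g$, and contains $\partial g-g_z\,\partial f$ for
every $\partial$;
\item $I_p+(g_z)\supset\CJ_p$;
\item $\dim R_p/I_p\ge\mu-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The lowest pure power of $t$ in $g$ is $t^\mu$. Some pure power of $z$ also
occurs, since $t\nmid g$. Therefore
\[
\alpha=\max\{(\mu-i)/j:\ c_{ij}\ne0,\ j\ge1\}
\]
exists and satisfies $0<\alpha\le\mu$. For this $\alpha$ we have $w(g)=\mu$,
and some monomial of $g$ of weight $\mu$ involves $z$. Hence
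$w(g_z)=\mu-\alpha$. Fix a monomial $t^kz^l$ of this weight occurring in
$g_z$, and put
\[
\nu=\lceil\alpha\rceil,\qquad W=\{h\in R_p:\ w(h)>\mu-1-\alpha\}.
\]
The ideal $W$ has finite colength. It contains $g_z$, and it contains
$\CJ_p$ by Lemma \ref{adj}(2).

A monomial $t^iz^l$ has weight $\mu-\alpha+(i-k)$. So it lies in $W$ exactly
when $i\ge k$, and it has weight at least $\mu-1$ exactly when
$i\ge k+\nu-1$. Thus the $\BC[[t]]$-linear map
\[
\lambda:W\to\BC[[t]]/(t^{\nu-1}),\qquad
\sum_j h_j(t)z^j\mapsto t^{-k}h_l(t),
\]
is well defined and kills every series of weight at least $\mu-1$. In
particular it kills $zW$, so its kernel $I_p$ is an ideal of $R_p$.

Both $g$ and the right side of \eqref{chain} have weight at least $\mu-1$,
which proves (1). By the choice of $t^kz^l$, the element $\lambda(g_z)$
generates the target of $\lambda$. So $I_p+(g_z)=W$, which proves (2), and
$\dim W/I_p=\nu-1$. Finally, the monomials $t^i$ with $0\le i<\mu-\nu$ are
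linearly independent modulo $W$. Hence
$\dim R_p/I_p\ge(\mu-\nu)+(\nu-1)$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Consider the finite dimensional algebra
\[
A=\prod_{p\in C\cap D}R_p/I_p ,
\]
and let $u\in A$ be the element whose component at each $p$ is $g_z$. Let
$A_k\subset A$ be the image of the polynomials of degree at most $k$. By the
Chinese remainder theorem, $A=A_{m+N}$ for some $N$.

By Lemma \ref{local}(1), we have $u\,\partial f=\partial g$ in $A$. Since
$d>m$, it follows from \eqref{all} that $uA_{m+1}\subset A_m$. Multiplying
by monomials gives $uA_{k+1}\subset A_k$ for all $k\ge m$. Hence
\[
uA_m\subset A_m\qquad\text{and}\qquad u^NA\subset A_m .
\]
By Lemmas \ref{local}(2) and \ref{adj}(1), the polynomials of degree at most
$m$ map onto $A/uA$. In other words $A=A_m+uA$, and by iteration
\[
A=A_m+uA=A_m+u^2A=\dots=A_m+u^NA=A_m .
\]
As $g$ maps to zero in $A$, we have $\dim A_m\le r_m$. B\'ezout's theorem
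and Lemma \ref{local}(3) now give
\[
dm-\#(C\cap D)=\sum_{p\in C\cap D}\bigl((C\cdot D)_p-1\bigr)
\le\dim A\le r_m .\qedhere
\]
\end{proof}

This also proves Theorem \ref{tchen}. It remains to show that the bound is
sharp.

\begin{proof}[Proof of Corollary \ref{c1}]
The curves of degree $m$ cut out on $D$ a linear series of degree $dm$ and
dimension $r_m$. By Pl\"ucker's formula \cite[Chapter I, Exercises C]{ACGH},
its ramification points have total weight
\[
(r_m+1)\bigl(dm+r_m\,d(d-3)/2\bigr)>0 .
\]
If $p$ is one of them, some curve $C$ of degree $m$ has
$(C\cdot D)_p\ge r_m+1$, and so $\#(C\cap D)\le dm-r_m$. We must arrange
that $C$ is irreducible.

Write $C=C_1+\dots+C_k$, with $C_i$ irreducible of degree $m_i$ and
repetitions allowed. Theorem \ref{t1} gives $(C_i\cdot D)_p\le r_{m_i}+1$.
Since $r_m=\sum r_{m_i}+\sum_{i<j}m_im_j$, we obtain
$\sum_{i<j}m_im_j\le k-1$. So either $k=1$, or $m=k=2$ and $p$ is a flex.

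It is therefore enough to find, for $m=2$, a ramification point that is not
a flex. At a flex, linear forms vanish on $D$ to the orders $0,1,3$ by
Theorem \ref{t1}. Quadratic forms then vanish to the orders $0,1,2,3,4,6$,
so the flex has weight one. There are $3d(d-2)$ flexes, while the total
weight is $15d^2-33d$, which is larger for $d\ge3$.
\end{proof}

\section{Contact of Curves on Rational Ruled Surfaces}

We prove Theorem \ref{t2} by combining \eqref{chain} with the residue
theorem. The combination of two deformations used below comes from the
variational method of Clemens, Ein, Xu and Voisin (see \cite{V}). The way we
decompose a section vanishing at a point follows the section-dominating
collections of Coskun and Riedl \cite{CR}.

Put $S=\BF_n$ and $e=L\cdot C_0=b-an$. A line bundle on $S$ with nonnegative
degrees on $F$ and $C_0$ is globally generated and has no $H^1$. It is very
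ample if both degrees are positive. The degrees of $K_S$ on $F$ and $C_0$
are $-2$ and $n-2$.

The curve $C_0$ meets $D$ in $e$ points. A fiber through a ramification
point of $D\to\PP^1$ meets $D$ in at most $a-1$ points. If $n=0$, the other
ruling likewise gives at most $b-1$ points, and if $n\ge1$, then
$e\le b-n-1$. So only the lower bound needs proof.

Let $f\in H^0(L)$ define $D$ and let $g\in H^0(M)$ define $E$, where
$M=\CO(E)$. We may assume that the coefficients of $f$ are algebraically
independent over $\BQ$. Suppose that $\Sigma=D\cap E$ consists of
$s<\min(a-1,e,b-n-1)$ points. Then
\begin{equation}\label{small}
1\le s\le\min(a-2,\ e+n-2).
\end{equation}

\subsection*{Case 1: some $p\in\Sigma$ is not on $C_0$}
Near each $q\in\Sigma$, trivialize $L$ and $M$ over $\BQ$ on a standard
affine chart, and take coordinates $t$ and $z=f$ centered at $q$. Call a
pair $(f',g')\in H^0(L)\oplus H^0(M)$ \emph{admissible} if
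\[
\theta_q(f',g')=\frac{g'-g_zf'}{g}\bigg|_D
\]
has at most a simple pole at $q$, for every $q\in\Sigma$. The admissible
pairs form a vector space. Setting $z=0$ in \eqref{chain} shows that
$(\partial f,\partial g)$ is admissible. So, as in \eqref{all}, every
$f'\in H^0(L)$ belongs to an admissible pair.

The identity component of $\mathrm{Aut}(S)$ moves $p$ in an open orbit.
Hence there is a vector field $v$ on $S$ whose value at $p$ is a nonzero
tangent vector to $D$. Since $H^1(\CO_S)=0$, it lifts to $L$ and $M$. This
gives sections $f',g'$ locally of the form $v(f)+\beta f$ and
$v(g)+\gamma g$, with $\beta,\gamma$ regular. Then $f'(p)=0$ and
$\theta_q(f',g')=v(t)g_t/g+\gamma$. So $(f',g')$ is admissible, and
$\theta_p(f',g')$ does have a pole at $p$.

Let $N_1=F$ and $N_2=C_0+nF$. The point $p$ is cut out transversally by two
sections $x_i\in H^0(N_i)$. As $H^1(L-N_1-N_2)=0$, the Koszul sequence gives
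$f'=x_1P_1+x_2P_2$ with $P_i\in H^0(L-N_i)$. Accordingly $(f',g')$ is a sum
of two admissible pairs, and for one of them $\theta_p$ has a pole at $p$.
Write that pair as $(xP,g_1)$, where $x\in H^0(N)$ vanishes at $p$ and $N$
is $N_1$ or $N_2$. Choose $y\in H^0(N)$ with $y(p)\ne0$, and an admissible
pair $(yP,g_2)$. The rational section
\[
\varphi=\frac{yg_1-xg_2}{g}\bigg|_D
\]
of $N|_D$ is regular outside $\Sigma$. Near $q\in\Sigma$ it equals
$y\,\theta_q(xP,g_1)-x\,\theta_q(yP,g_2)$. Thus its poles are simple, and
$p$ is one of them.

By \eqref{small}, $K_S+L-N$ has degree at least $s-1$ on both $F$ and $C_0$.
It is therefore a sum of $s-1$ very ample classes and a globally generated
one. So it has a section $\sigma$ that vanishes on $\Sigma\setminus\{p\}$
but not at $p$. By adjunction, $\sigma\varphi$ is a rational differential on
$D$ whose only pole is a simple pole at $p$. This contradicts the residue
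theorem.

\subsection*{Case 2: $\Sigma\subset C_0$}
Since $s<e$, we can number the points $p_1,\dots,p_e$ of $D\cap C_0$ so that
\begin{equation}\label{rel}
M|_D\sim\textstyle\sum\mu_ip_i,\qquad\text{with }\mu_1>0\text{ and }\mu_2=0 .
\end{equation}
Let $U$ be the variety of all $(D',p_1,\dots,p_e)$ with $D'\in|L|$ smooth
and $D'|_{C_0}=\sum p_i$, where the points may coincide. The class $L-C_0$
has no $H^1$, so $U$ is open in a projective bundle over $C_0^e$ and is
irreducible. That class is also globally generated, so $U\to C_0^e$ is
surjective by Bertini's theorem.

There are countably many relations of the form \eqref{rel}, and each defines
a closed subset of $U$. As $U\to|L|$ has finite fibers and $D$ is very
general, our relation holds on all of $U$. Exchanging $p_1$ and $p_2$ and
subtracting, we find that $\mu_1(p_1-p_2)\sim0$ throughout $U$. Thus
$p_1-p_2$ is a section of the $\mu_1$-torsion of the relative Jacobian,
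which is finite and \'etale over $U$. This section is zero where $p_1=p_2$,
so it is zero everywhere. Two distinct points of $D$ are then linearly
equivalent, and $D$ is rational. This is impossible, because $K_S+L$ is
ample by \eqref{small}. The proof of Theorem \ref{t2} is complete. \qed

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris,
\emph{Geometry of Algebraic Curves I}, Springer, 1985.

\bibitem[C1]{C1} X. Chen, On the intersection of two plane curves,
arXiv:math/0003063.

\bibitem[C2]{C2} X. Chen, On algebraic hyperbolicity of log varieties,
arXiv:math/0111051.

\bibitem[CFZ]{CFZ} C. Ciliberto, F. Flamini and M. Zaidenberg, A remark on
the intersection of plane curves, arXiv:1704.00320.

\bibitem[CR]{CR} I. Coskun and E. Riedl, Algebraic hyperbolicity of very
general surfaces, arXiv:1912.07689.

\bibitem[EL1]{EL1} L. Ein and R. Lazarsfeld, Seshadri constants on smooth
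surfaces, \emph{Ast\'erisque} 218 (1993).

\bibitem[EL2]{EL2} L. Ein and R. Lazarsfeld, Singularities of theta divisors
and the birational geometry of irregular varieties, \emph{J. Amer. Math.
Soc.} 10 (1997), arXiv:alg-geom/9603017.

\bibitem[MT]{MT} M. Merle and B. Teissier, Conditions d'adjonction,
d'apr\`es Du Val, in \emph{S\'eminaire sur les singularit\'es des surfaces},
Lecture Notes in Math. 777, Springer, 1980.

\bibitem[PR]{PR} G. Pacienza and E. Rousseau, On the logarithmic Kobayashi
conjecture, \emph{J. Reine Angew. Math.} 611 (2007).

\bibitem[V]{V} C. Voisin, On a conjecture of Clemens on rational curves on
hypersurfaces, \emph{J. Differential Geom.} 44 (1996).

\bibitem[X]{X} G. Xu, On the complement of a generic curve in the projective
plane, \emph{Amer. J. Math.} 118 (1996).

\end{thebibliography}

\end{document}
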